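\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title{Ruling Sets of Power Graphs via Monotone Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the main theorem of Maus, Peltonen and Uitto [PODC'23]: a $k$-ruling set of the power graph $G^k$ can be computed deterministically in $\widetilde O(k^2\log^4 n\log\Delta)$ rounds of the \congest model on $G$.

The heart of that theorem is a sparsification procedure. It was originally obtained by derandomizing a sequence of sampling stages inside the clusters of a network decomposition, where nodes can agree on a seed. We show that the nodes do not need to agree. If the sample depends monotonically on the seed and the cost is convex, then every node can fix its own copy of the seed by conditional expectations. The resulting proof needs no network decomposition, leader, limited independence or degree classes. It also saves a factor of $\log\Delta$ in the sparsification.
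\end{abstract}

\section{Introduction}

This paper gives a simple deterministic algorithm for ruling sets of power graphs. We begin with the problem. The \emph{power graph} $G^k$ of a graph $G=(V,E)$ joins every two distinct nodes whose distance in $G$ is at most $k$. A set $R\subseteq V$ is an \emph{$(\alpha,\beta)$-ruling set} if its nodes have pairwise distance at least $\alpha$ and every node of $G$ is within distance $\beta$ of $R$. Thus a maximal independent set (MIS) of $G$ is a $(2,1)$-ruling set. A \emph{$k$-ruling set of $G^k$} is a $(k+1,k^2)$-ruling set of $G$.

\paragraph{Power graphs and small messages.}
In the \congest model, $G$ is a network of $n$ processors with distinct $O(\log n)$-bit identifiers. Time proceeds in synchronous rounds, and in one round $O(\log n)$ bits can cross each edge in each direction. Local computation is unrestricted. Problems on $G^k$ are hard in this model because a single edge of $G$ may carry a huge number of edges of $G^k$. In general, a node cannot even list its neighbors in $G^k$ quickly.

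\subsection{Our contributions}

We prove the following theorem. Here $\Delta\ge 2$ bounds the maximum degree of $G$, and $\widetilde O$ hides factors polynomial in $\log\log n$.

\begin{theorem}[$k$-ruling set of $G^k$]\label{thm:main}
For every integer $k\ge1$, which may depend on $n$, a $k$-ruling set of $G^k$ can be computed deterministically in
\[
O(k^2\log^4 n)+\widetilde O(k\log^3 n\log^2\Delta)
\]
rounds of the \congest model. In particular, $\widetilde O(k^2\log^4 n\log\Delta)$ rounds suffice.
\end{theorem}

The second bound is the main result of Maus, Peltonen and Uitto \cite[Theorem~1.1]{MPU23}. Our contribution is the proof. It cites two results, both stated in Section~\ref{sec:notation}. One is the bounded differences inequality. The other is the MIS algorithm for ordinary graphs of Faour et al.~\cite{FGG23}, which is called once at the end, exactly as in \cite{MPU23}.

\subsection{What makes the proof simpler?}

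We keep the outer structure of \cite{MPU23}: thin out a set of candidates one radius at a time, use its sparsity to communicate, and finish with an MIS of the candidates. We replace the thinning, which is where the difficulty lies.

In \cite[Section~5]{MPU23}, each radius takes $O(\log\Delta)$ stages of sampling and deactivation. Each stage is analyzed under $\Theta(\log n)$-wise independence and is derandomized by a leader, who fixes the seed of a hash function bit by bit. Reaching a leader takes time proportional to the diameter. The procedure is therefore run in the clusters of a network decomposition of $G^{2k}$, and the solutions of different clusters are then reconciled. That decomposition is obtained by opening up and adapting the algorithm of \cite{GGH23}; see \cite[Appendix~A]{MPU23}.

Here each radius takes one sampling step, and the step is derandomized in the whole network at once. The derandomization uses only the fact that a convex function lies below its chords. The sampler is not explicit. Its existence follows from the probabilistic method, and each node finds it by exhaustive search, which costs no rounds.

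\subsection{Further related work}

\paragraph{Ruling sets.}
The classical method of \cite{AGLP89}, in the form given in \cite{SEW13,KMW18}, finds a $(k+1,k^2)$-ruling set in $O(k^2n^{1/k})$ rounds. The bound of \cite{MPU23} was the first polylogarithmic one for constant $k>1$. Barenboim and Goldenberg \cite{BG24} give a general simulation technique for $G^k$, with an overhead of $O(\Delta^{k/2-1})$.

\paragraph{Derandomization.}
Fixing a short seed bit by bit goes back to Luby \cite{Lub93}, and Censor-Hillel, Parter and Schwartzman \cite{CPS17} developed this approach for \congest. Local rounding \cite{GK21,FGG23} is an established way to avoid network decompositions. It rounds fractional values gradually with the help of defective colorings, whereas our method uses neither gradual rounding nor colorings.

\paragraph{Sources of our ingredients.}
The tools in Section~\ref{sec:comm} are unpipelined versions of those in \cite[Section~4]{MPU23}. The sampler in Section~\ref{sec:sampler} consists of random monotone DNF formulas in the style of Talagrand \cite{Tal96}, and it is fixed by a union bound over all inputs, as in Newman's theorem \cite{New91}. The chord inequality in Section~\ref{sec:derand} is a special case of the standard linear upper bounds on supermodular functions; see \cite{Lov83}. The doubling procedure in Section~\ref{sec:tickets} is the greedy algorithm for fractional hypergraph matching; see \cite[Section~2.1]{FGK17}. We are not aware of earlier work that uses monotonicity to dispense with agreement on the seed.

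\section{Notation and cited results}\label{sec:notation}

We write $[t]=\{1,\dots,t\}$. All nodes know $k$, $\Delta$ and a power of two $N=2^\ell\ge8$ such that $n\le N\le\poly n$ and all identifiers lie in $[N]$. We identify each node with its identifier. Throughout the paper,
\[
C=200\ell,\qquad w=16\ell,\qquad m=8w^3,
\]
so $C=O(\log n)$ and $m=O(\log^3 n)$.

Let $B_s(v)=\{u\in V:\dist_G(u,v)\le s\}$; note that $v\in B_s(v)$. A set $Q\subseteq V$ is \emph{$s$-sparse} if $|B_s(v)\cap Q|\le C$ for every $v\in V$. In particular, $V$ is $0$-sparse. When a set of nodes is an input or output, every node knows whether it belongs to that set. The subgraph of $G^s$ induced by $Q$ is $G^s[Q]$.

A \emph{seed} is a subset $\xi\subseteq[m]$, and a random seed is uniform among all $2^m$ seeds. A function $f$ from seeds to $\{0,1\}$ is \emph{monotone} if $\xi\subseteq\xi'$ implies $f(\xi)\le f(\xi')$.

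\begin{theorem}[Bounded differences \cite{McD89}]\label{thm:mcd}
Let $X$ be a real function of $t$ independent random variables, such that changing any one variable changes $X$ by at most $c$. For every $\lambda>0$, each of the events $X\ge\ev X+\lambda$ and $X\le\ev X-\lambda$ has probability at most $\exp(-2\lambda^2/(tc^2))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{FGG23}}]\label{thm:mis}
In an $n$-node network of maximum degree at most $d$, where $d\ge4$, an MIS of the network can be computed deterministically in $O(\log^2 d\cdot\log\log d\cdot\log n)$ rounds of \congest.
\end{theorem}

\section{Technical overview}

\paragraph{Deterministic sparsification.}
The following lemma increases the radius of sparsity by one. Applying it $k-1$ times gives a set $Q$ that is sparse enough to simulate an MIS algorithm on $G^k[Q]$.

\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $s\ge1$, and let $Q\subseteq V$ be $(s-1)$-sparse. In $O(s\log^4 n)$ rounds of \congest, one can deterministically compute an $s$-sparse set $M\subseteq Q$ such that every node of $Q$ is within distance $2s$ of $M$.
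\end{lemma}

\paragraph{What do we sample?}
Consider the sets $S_v=B_s(v)\cap Q$. We hand out lottery tickets to the nodes of $Q$ so that every set holds at most $2N$ tickets, and every node of $Q$ lies in a \emph{tight} set, meaning one that holds at least $N$ tickets. A seed determines the winning tickets, and their owners are selected. For almost all seeds, every set contains at most $C$ selected nodes and every tight set contains at least one. These two conditions give the sparsity and the domination.

\paragraph{Why is no agreement needed?}
Let the cost of a set be the distance from its number of selected nodes to the allowed interval. This is a convex function of that number. We design the lottery so that turning on a bit of the seed never turns a winner into a loser.

Now let each node set the next bit in its own copy of the seed. Whatever the nodes choose, the number of selected nodes in a set lies between its values under the two unanimous choices. By convexity, the cost lies below the chord between these two values. The chord is linear in the individual choices, so the nodes can minimize it separately. In doing so, they do at least as well as a shared random bit.

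\section{Communication tools}\label{sec:comm}

In this section and the next, we fix $s\ge1$ and an $(s-1)$-sparse set $Q$, and we write $S_v=B_s(v)\cap Q$ for every $v\in V$.

\begin{lemma}[Communicating with a sparse set]\label{lem:comm}
The following tasks can be performed deterministically. All messages and integers in the statement have $O(\log n)$ bits.
\begin{itemize}
\item \textbf{Broadcast}, in $O(s\log n)$ rounds: each $u\in Q$ holds a message, and each $v\in V$ learns $S_v$ and the messages of its members.
\item \textbf{Sum}, in $O(s\log n)$ rounds: each $v\in V$ holds an integer $a_{v,u}$ for every $u\in S_v$, and each $u\in Q$ learns $\sum_{v:\,u\in S_v}a_{v,u}$.
\item \textbf{Simulation}, in $O(s\log^2 n)$ rounds: each $u\in Q$ sends a separate message to each of its neighbors in $G^s[Q]$.
\end{itemize}
\end{lemma}

\begin{proof}
Each task takes $s$ steps, and we bound the number of messages that cross an edge in one direction during one step.

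\emph{Broadcast:} Messages are labeled with their origin, and a node of $Q$ receives its own message in step $0$. In step $i=1,\dots,s$, every node $v$ sends to all its neighbors the messages that it first received in step $i-1$. Their origins are the nodes of $Q$ at distance exactly $i-1$ from $v$, so there are at most $C$ of them. For every $u\in S_v\setminus\{v\}$, node $v$ also learns $\dist_G(v,u)$ and a neighbor that is one hop closer to $u$. We call this neighbor its \emph{parent} for $u$. The other two tasks begin with a broadcast to obtain this information.

\emph{Sum:} Go through $i=s,\dots,1$. For each $u\in S_v$ at distance $i$, node $v$ adds $a_{v,u}$ to the values it has received for $u$. It sends the total, labeled with $u$, to its parent $v'$ for $u$. Since $u\in B_{s-1}(v')$, at most $C$ values go from $v$ to $v'$. At the end, $u$ adds $a_{u,u}$ to the values it has received for itself. All partial sums have $O(\log n)$ bits.

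\emph{Simulation:} A message from $u$ to $u'$ is labeled with both nodes and follows the parents for $u'$, one hop per step. Its path has length at most $s$. If it moves from $v$ to $v'$, then $u\in B_{s-1}(v)$ and $u'\in B_{s-1}(v')$. Hence at most $C^2$ messages go from $v$ to $v'$.
\end{proof}

\section{Sparsification of Power Graphs}

This section proves Lemma~\ref{lem:sparsify}. We first construct the sampler, then show how to derandomize it, and finally distribute the tickets.

\subsection{Monotone Sampling via Random Patterns}\label{sec:sampler}

A \emph{ticket} is an element of $[N]^2$.

\begin{lemma}[Monotone sampler]\label{lem:sampler}
One can assign to every seed $\xi$ a set $W(\xi)$ of winning tickets such that:
\begin{itemize}
\item[(i)] if $\xi\subseteq\xi'$, then $W(\xi)\subseteq W(\xi')$;
\item[(ii)] for every set $Z$ of tickets with $N\le|Z|\le2N$, a random seed satisfies $1\le|W(\xi)\cap Z|\le C$ with probability at least $1-N^{-3}$.
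\end{itemize}
\end{lemma}

\begin{proof}
Note that $2^w=N^{16}$. Give every ticket $8\ell\,2^w/N$ \emph{patterns}. Each pattern is a uniformly random $w$-element subset of $[m]$, and all patterns are independent. A ticket belongs to $W(\xi)$ if one of its patterns is contained in $\xi$. Property (i) holds for every choice of patterns.

Fix $Z$ as in (ii). Its tickets have $t$ patterns in total, where $8\ell\,2^w\le t\le16\ell\,2^w$. Let $\beta_Z$ be the fraction of seeds that violate $1\le|W(\xi)\cap Z|\le C$. This is a function of those $t$ patterns.

\textbf{The mean of $\beta_Z$.} Call $\xi$ \emph{balanced} if $\big||\xi|-m/2\big|\le w^2$. By Theorem~\ref{thm:mcd}, the fraction of unbalanced seeds is at most $2e^{-2w^4/m}=2e^{-4\ell}\le2N^{-4}$. A fixed balanced seed $\xi$ contains a random pattern with probability
\[
q=\prod_{i=0}^{w-1}\frac{|\xi|-i}{m-i}.
\]
Each factor lies between $(|\xi|-w)/m$ and $|\xi|/m$, and hence between $\frac12(1-\frac1{2w})$ and $\frac12(1+\frac1{2w})$. Therefore $\frac12\le 2^wq\le2$, and so $4\ell\le qt\le32\ell$. The number $Y$ of patterns of $Z$ contained in $\xi$ is binomial with parameters $t$ and $q$. Thus
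\[
\pr(Y=0)\le e^{-qt}\le N^{-4},\qquad
\pr(Y\ge C)\le\binom tC q^C\le\Big(\frac{eqt}{C}\Big)^C\le2^{-C}\le N^{-4}.
\]
If $1\le Y\le C$, then also $1\le|W(\xi)\cap Z|\le C$. Averaging over all seeds gives $\ev\beta_Z\le4N^{-4}$.

\textbf{All sets $Z$ at once.} Replacing one pattern affects only the seeds that contain the old or the new pattern, so it changes $\beta_Z$ by at most $2\cdot2^{-w}$. By Theorem~\ref{thm:mcd},
\[
\pr(\beta_Z\ge5N^{-4})\le\exp\Big(-\frac{2N^{-8}}{4t\cdot 4^{-w}}\Big)\le\exp\Big(-\frac{N^8}{32\ell}\Big)<2^{-N^2}.
\]
There are at most $2^{N^2}$ sets $Z$. Hence some choice of patterns gives $\beta_Z<5N^{-4}\le N^{-3}$ for all of them.
\end{proof}

The requirements on $W$ depend only on $N$. All nodes use the lexicographically first map that meets them, which they find without communication.

\subsection{Derandomization via Private Seeds}\label{sec:derand}

Suppose that each $v\in V$ knows a nonempty closed interval $I_v$ with integer endpoints. Let $\phi_v(x)$ be the distance from the number $x$ to $I_v$. The function $\phi_v$ is convex, and its slopes lie in $[-1,1]$. For $M\subseteq Q$, define the nonnegative integer
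\[
\cost(M)=\sum_{v\in V}\phi_v(|M\cap S_v|).
\]

\begin{lemma}[Private seeds]\label{lem:derand}
Suppose that each $u\in Q$ has a monotone function $f_u$ from seeds to $\{0,1\}$, known to every $v$ with $u\in S_v$. With $m$ sums and $m$ broadcasts, the nodes can deterministically compute a set $M\subseteq Q$ with
\[
\cost(M)\le\ev_\xi\big[\cost(\{u\in Q:f_u(\xi)=1\})\big]+\tfrac12.
\]
\end{lemma}

\begin{proof}
Each $u\in Q$ builds a private seed $P_u$, which is initially empty. In step $j=1,\dots,m$, it decides whether to add $j$ to $P_u$ and broadcasts its decision. The output is $M=\{u\in Q:f_u(P_u)=1\}$. After step $j$, let
\[
\Phi_j=\ev_\eta\big[\cost(\{u\in Q:f_u(P_u\cup\eta)=1\})\big],
\]
where $\eta$ is a uniformly random subset of $\{j+1,\dots,m\}$, \emph{the same for all nodes}. Then $\Phi_0$ is the expectation in the statement, and $\Phi_m=\cost(M)$. It suffices to achieve $\Phi_j\le\Phi_{j-1}+\frac1{2m}$ in every step.

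Consider the start of step $j$. For $J\subseteq Q$, let $F(J)$ be the value that $\Phi_j$ would take if exactly the nodes of $J$ added $j$. Conditioning on whether the random set in $\Phi_{j-1}$ contains $j$ gives
\begin{equation}\label{eq:average}
\Phi_{j-1}=\tfrac12\big(F(\emptyset)+F(Q)\big).
\end{equation}

\textbf{A linear bound on $F$.} Fix $v\in V$ and $\eta\subseteq\{j+1,\dots,m\}$. Let $a$ be the number of nodes $u\in S_v$ with $f_u(P_u\cup\eta)=1$, and let
\[
D=\{u\in S_v: f_u(P_u\cup\eta)=0\text{ and }f_u(P_u\cup\{j\}\cup\eta)=1\}.
\]
By monotonicity, the choice $J$ selects exactly $a+|J\cap D|$ nodes of $S_v$. For $u\in S_v$, define the \emph{price}
\[
p_{v,u}(\eta)=
\begin{cases}
\big(\phi_v(a+|D|)-\phi_v(a)\big)/|D| & \text{if }u\in D,\\
0 & \text{otherwise.}
\end{cases}
\]
Since $\phi_v$ lies below its chord on $[a,a+|D|]$, we have
\[
\phi_v(a+|J\cap D|)\le\phi_v(a)+\sum_{u\in J\cap S_v}p_{v,u}(\eta),
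\]
with equality for $J=Q$. Put $p_{v,u}=\ev_\eta[p_{v,u}(\eta)]$ and $p_u=\sum_{v:\,u\in S_v}p_{v,u}$. Averaging over $\eta$ and summing over $v$ gives
\begin{equation}\label{eq:linear}
F(J)\le F(\emptyset)+\sum_{u\in J}p_u\quad\text{for all }J\subseteq Q,\text{ with equality for }J=Q.
\end{equation}

\textbf{The decision.} Node $v$ knows $f_u$ and $P_u$ for all $u\in S_v$, so it can compute the numbers $p_{v,u}\in[-1,1]$ locally. It rounds them up to multiples of $1/(mN^2)$, which can be sent as $O(\log n)$-bit integers. With one sum, each $u\in Q$ learns the total $\tilde p_u$ of its rounded prices, and $p_u\le\tilde p_u\le p_u+1/(mN)$. Node $u$ adds $j$ to $P_u$ if and only if $\tilde p_u<0$.

The resulting set $J$ minimizes $\sum_{u\in J}\tilde p_u$. This minimum is at most the average of the values for $\emptyset$ and for $Q$. As $|Q|\le N$, we obtain
\[
\sum_{u\in J}p_u\le\sum_{u\in J}\tilde p_u\le\frac12\sum_{u\in Q}\tilde p_u\le\frac12\sum_{u\in Q}p_u+\frac1{2m}.
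\]
Now \eqref{eq:linear} and \eqref{eq:average} give
\[
\Phi_j=F(J)\le F(\emptyset)+\tfrac12\big(F(Q)-F(\emptyset)\big)+\tfrac1{2m}=\Phi_{j-1}+\tfrac1{2m}.\qedhere
\]
\end{proof}

\subsection{Sparsification with a Single Sample}\label{sec:tickets}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
\textbf{Distributing tickets.} Each $u\in Q$ owns the tickets $(u,1),\dots,(u,y_u)$, where initially $y_u=1$. Let $Z_v$ be the set of tickets owned by the nodes of $S_v$, and call $S_v$ \emph{tight} if $|Z_v|\ge N$. Repeat the following $\ell$ times: all nodes $u\in Q$ that lie in no tight set simultaneously double $y_u$. Note that $y_u\le2^\ell=N$ throughout.

We always have $|Z_v|\le2N$. Indeed, $|Z_v|\le n\le N$ initially, a tight set gains no tickets, and any other set at most doubles its tickets. At the end, every $u\in Q$ lies in a tight set. If $u$ skipped a doubling, then it lay in a tight set at that time, and tight sets stay tight. Otherwise $y_u=N$, and so $S_u$, which contains $u$, is tight.

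\textbf{Selecting $M$.} Let $f_u(\xi)=1$ if $u$ owns a ticket in $W(\xi)$, and let $f_u(\xi)=0$ otherwise. By Lemma~\ref{lem:sampler}(i), $f_u$ is monotone. Let $I_v=[1,C]$ if $S_v$ is tight, and let $I_v=[0,C]$ otherwise.

For a random seed, the number of nodes $u\in S_v$ with $f_u(\xi)=1$ lies in $I_v$ with probability at least $1-N^{-3}$. To see this, apply Lemma~\ref{lem:sampler}(ii) to $Z_v$ if $S_v$ is tight, and to any $N$-element superset of $Z_v$ otherwise. Since $\phi_v\le N$ on $[0,n]$, the expected cost is at most $n\cdot N\cdot N^{-3}\le\frac18$. Lemma~\ref{lem:derand} therefore computes a set $M$ with $\cost(M)<1$. The cost is an integer, so it is $0$. That is, $|M\cap S_v|\in I_v$ for every $v\in V$.

\textbf{Sparsity and domination.} We have $|B_s(v)\cap M|=|S_v\cap M|\le C$ for every $v$, so $M$ is $s$-sparse. Every $u\in Q$ lies in a tight set $S_v$, and this set contains a node of $M$. Both nodes are within distance $s$ of $v$, so $\dist_G(u,M)\le2s$.

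\textbf{Runtime.} A doubling step takes one broadcast, of the values $y_u$, and one sum, which counts the tight sets containing each $u$. One more broadcast announces the final values $y_u$, which determine the functions $f_u$ and the intervals $I_v$. Including Lemma~\ref{lem:derand}, we use $O(\ell+m)=O(\log^3 n)$ broadcasts and sums. Each takes $O(s\log n)$ rounds by Lemma~\ref{lem:comm}.
\end{proof}

\section{Deterministic \texorpdfstring{$(k+1,k^2)$}{(k+1,k*k)}-ruling set (Theorem~\ref{thm:main})}

It remains to iterate the sparsification and to compute an MIS of the remaining nodes, following \cite[Section~6]{MPU23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $Q_0=V$ is $0$-sparse. For $s=1,\dots,k-1$, apply Lemma~\ref{lem:sparsify} to $Q_{s-1}$ to obtain an $s$-sparse set $Q_s$. This takes $O(k^2\log^4 n)$ rounds in total. The set $Q=Q_{k-1}$ is $(k-1)$-sparse, and every node of $G$ is within distance $\sum_{s=1}^{k-1}2s=k^2-k$ of it.

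Let $H=G^k[Q]$. Every neighbor of a node $u$ in $H$ lies in $B_{k-1}(v)$ for some neighbor $v$ of $u$ in $G$. Hence $H$ has maximum degree at most $C\Delta=O(\Delta\log n)$. The algorithm of Theorem~\ref{thm:mis} computes an MIS $R$ of $H$ in $\widetilde O(\log^2\Delta\log n)$ rounds on $H$. By Lemma~\ref{lem:comm} with $s=k$, the nodes of $Q$ can learn their neighbors in $H$ and simulate each of these rounds in $O(k\log^2 n)$ rounds on $G$. This takes $\widetilde O(k\log^3 n\log^2\Delta)$ rounds in total.

Since $R$ is independent in $H$, its nodes have pairwise distance at least $k+1$ in $G$. Since $R$ is maximal, every node of $Q$ is within distance $k$ of $R$. Every node of $G$ is therefore within distance $(k^2-k)+k=k^2$ of $R$, so $R$ is a $(k+1,k^2)$-ruling set. The second bound in the theorem follows from the first, as we may assume $\Delta\le N$.
\end{proof}

\end{document}
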